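\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newenvironment{proof}{\noindent\emph{Proof.}\ }{\hfill$\Box$\vspace{1em}}

\def\cU{\mathcal{U}}
\def\cH{\mathcal{H}}
\def\cT{\mathcal{T}}
\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\Hinf{H^{\infty}}
\def\rot{\mathrm{rot}}
\def\zb{z_{\bullet}}\def\zw{z_{\circ}}
\def\tb{t_{\bullet}}\def\tw{t_{\circ}}
\def\rb{r_{\bullet}}\def\rw{r_{\circ}}
\def\yb{y_{\bullet}}\def\yw{y_{\circ}}

\title{A bijection for essentially irreducible toroidal $d$-angulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $d\geq 3$, we give a closure bijection between balanced weighted unicellular maps and essentially irreducible toroidal $d$-angulations. This proves a conjecture of Bonichon, Fusy and L\'ev\^eque, and our construction contains their bijection for essentially $3$-connected toroidal maps. We also remove the balance hypothesis. The closure is injective on all the unicellular maps once a cohomology class is recorded, and the classes obtained above a given map are, up to boundary points, the lattice points of a polygon determined by its shortest closed walks. On the counting side, we find for every $k$ an explicit bivariate generating function for essentially $3$-connected toroidal maps with a marked homotopy class of width $k$. It gives two-term asymptotics for the maps of face-width at least $k$, in particular for polyhedral maps.
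\end{abstract}

\section{Introduction}
Many families of planar maps with a condition on short cycles can be built from trees by a \emph{closure}, which attaches pending edges one at a time so as to create faces. For irreducible maps, this was done by Fusy, Poulalhon and Schaeffer~\cite{FPS} for quadrangulations (which amount to $3$-connected maps), by Fusy~\cite{Fu} for triangulations, and by Bouttier and Guitter~\cite{BG} for $d$-angulations, using their $d$-oriented trees.

On the torus, the conditions on cycles are imposed in the universal cover, and trees give way to unicellular maps that satisfy a balance condition. Bijections of this kind exist for essentially simple triangulations~\cite{DGL} and for any prescribed essential girth~\cite{FL}. In the irreducible setting, Bonichon and L\'ev\^eque~\cite{BL} treated triangulations. Bonichon, Fusy and L\'ev\^eque~\cite{BFL} then treated bipartite quadrangulations, hence essentially $3$-connected maps, and conjectured that a unified bijection exists for essentially irreducible toroidal $d$-angulations. (For even degrees, such maps can be counted by substitution~\cite{CFGMN,Bu}.)

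In this article we prove the conjecture. Theorem~\ref{theo:bij} extends the main theorem of~\cite{BFL} in two ways: it holds for every $d\geq3$, bipartite or not, and it holds for unbalanced unicellular maps as well. Its balanced case covers all rooted essentially irreducible $d$-angulations, with no planar part to split off (Corollary~\ref{coro:conj}). The local rules are modelled on the trees of~\cite{BG}, and the auxiliary weightings on the angular orientations of Bernardi, Fusy and Liang~\cite{BFLi}. We obtain the canonical weighting from shortest paths, as is classical for planar flows and orientations~\cite{KNK,Pr}, in a directed graph whose costs involve turning numbers. No existence theorem for Schnyder orientations is needed.

We then refine the counting result of~\cite{BFL} according to the lengths of non-contractible curves. Theorem~\ref{theo:count} gives, for every $k$, the series of essentially $3$-connected toroidal maps with a marked class of width $k$. Its proof uses slices~\cite{BG12,BG,FG} and the idea of pyramids from heaps of pieces~\cite{Vi}. The closest earlier result that we know is Guitter's computation~\cite{Gu} for loops through a marked vertex of a general quadrangulation. The leading asymptotics of $3$-connected maps were known, as was a logarithmic lower bound on their typical face-width~\cite{BGRW,BeG,CFGMN}. Corollary~\ref{coro:asympt} gives the next term, and a lower bound of order $n^{1/4}$.

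Our results concern the torus only. We do not give a closed description of the boundary points of the polygon that are attained, nor an exact formula for the number of maps of given face-width.

\section{Preliminaries on maps}\label{sec:defs}
A \emph{toroidal map} $H$ is a cellular embedding of a connected graph, with loops and multiple edges allowed, in the oriented torus $\RR^2/\ZZ^2$, up to orientation-preserving homeomorphism. Its lift to the plane is denoted by $\Hinf$. A \emph{dart} $h$ is an edge with a direction. We write $\bar h$ for the opposite dart, $f(h)$ for the face on the right of $h$, and $h^+,h^-$ for the darts after and before $h$ on the contour of $f(h)$. A \emph{cycle} is a closed walk that repeats no vertex and no edge. It has a direction, and we view it as a set of darts.

A toroidal $d$-angulation is \emph{essentially irreducible} if every cycle of its lift of length at most $d$ is a face contour. The \emph{angular map} of a map $M$ has a white vertex for each vertex of $M$, a black vertex for each face, and an edge for each corner. It is a bipartite quadrangulation, which is essentially irreducible iff $M^\infty$ is $3$-connected~\cite[Claim~1]{BFL}. In that case $M$ is called \emph{essentially $3$-connected}.

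For a set $S$ of faces, let $\partial S$ be the set of edges with exactly one side in $S$. Comparing the contributions of each edge gives
\begin{equation}\label{eq:sub}
|\partial(S\cap S')|+|\partial(S\cup S')|\leq|\partial S|+|\partial S'|.
\end{equation}

\begin{claim}\label{claim:enclose}
If a finite set $S$ of faces of $\Hinf$ contains both sides of an edge $e$, then $\partial S$ contains a cycle with $e$ in its interior.
\end{claim}
Indeed, $\partial S$ is an edge-disjoint union of cycles, and a generic curve from $e$ to infinity crosses it an odd number of times.

A \emph{cohomology class} is a real linear form $\omega$ on the first homology group of the torus. We set
\[
P(H)=\{\omega:\ \omega(C)\leq|C|\text{ for every closed walk $C$ of $H$}\}.
\]
Closed walks decompose into cycles and edges traversed back and forth, so $P(H)$ is a convex polygon; see Schrijver~\cite{Sch} for its role in the theory of toroidal graphs. A class $\omega$ is interior to $P(H)$ iff $\omega(C)<|C|$ for every non-contractible closed walk $C$. In particular $0$ is interior.

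\section{Main results}

\subsection{The closure $\psi$}\label{sec:psi}
Fix $d\geq3$ and $\delta\in\{\frac12,1,2\}$, with $d$ even if $\delta=2$. Put $D=d+\delta$, which is a multiple of~$\delta$.

Let $U$ be a toroidal map with one face. Its vertices of degree $1$ are \emph{leaves} and the others are \emph{nodes}. An edge is \emph{pending} if it is incident to a leaf, and \emph{plain} otherwise. We allow $U$ to be either \emph{unmarked}, or \emph{marked} at one dart $h_0$ that starts at a node. The \emph{special} darts are those starting at a leaf, together with $h_0$ if $U$ is marked. We say that $U$ is \emph{weighted} if each dart $h$ has a weight $w(h)$, such that:
\begin{itemize}
\item $w(h)=0$ if $h$ starts at a leaf, and $w(h)$ is a positive multiple of $\delta$ otherwise;
\item the darts starting at any node have total weight $D$;
\item the two darts of any edge have total weight $D-2-\delta j$, where $j$ is the number of special darts among them.
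\end{itemize}

Walk around the face of $U$, keeping it on the right, and write $a$ for each dart of a plain edge and $b$ for each pending edge. If $U$ has $n$ nodes, it has $n+1$ plain edges. Summing the weights by nodes and by edges then shows that the cyclic word satisfies
\[
|a|=(d-2)|b|+D\quad\text{(unmarked)},\qquad |a|=(d-2)|b|+d\quad\text{(marked)}.
\]
Given a factor $ba^{d-1}$, a \emph{local closure} merges the leaf with the end of the last of these $d-1$ darts. This creates a face of degree $d$ and replaces the factor by $a$. The identity above is preserved, so a local closure is possible as long as a leaf remains. Distinct occurrences of the factor are disjoint, so the order of the operations does not matter. We call the resulting map $\psi(U)$. What remains of the face of $U$ is its \emph{root-face}, of degree $D$ if $U$ is unmarked and $d$ if $U$ is marked.

Let $\cU$ consist of the unmarked weighted maps, and of the marked ones for which $h_0$ has the root-face of $\psi(U)$ on its right. For a cycle $C$, let $w_R(C)$ be the total weight of the darts that start on $C$ and lie on its right side. For a cycle $C$ of $U\in\cU$, put
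\begin{equation}\label{eq:omegaU}
\omega_U(C)=|C|-w_R(C)+\delta\cdot\mathbf{1}_{h_0\in C},
\end{equation}
the last term being absent if $U$ is unmarked. We call $U$ \emph{balanced} if $\omega_U(C)=0$ for every cycle $C$. In the unmarked case the two sides of $C$ have total weight $2|C|$, so this says that they have equal weights.

On the other side of the bijection, we consider toroidal maps $H$ of two kinds.
\begin{itemize}
\item \emph{Unmarked:} the root-face has degree $D$ and the other faces have degree $d$. The \emph{root-edges} are the edges of the root-face.
\item \emph{Marked:} $H$ is a $d$-angulation rooted at a dart $h_0$. The root-face is $f(h_0)$, and the only root-edge is the edge of $h_0$.
\end{itemize}
Let $\cH$ be the family of these maps in which \emph{every cycle of $\Hinf$ with an edge in its interior has length at least $D$, and length larger than $D$ if this edge is the lift of a root-edge}. A cohomology class $\omega$ is \emph{admissible} for $H$ if $|C|-\omega(C)\in\delta\ZZ$ for every closed walk $C$. The class $0$ is always admissible when $\delta\leq1$. When $\delta=2$, it is admissible iff $H$ is bipartite.

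\begin{theorem}\label{theo:bij}
For $U\in\cU$, the map $H=\psi(U)$ is in $\cH$, and $\omega_U$ extends uniquely to a cohomology class, which is admissible and lies in $P(H)$. The mapping $U\mapsto(\psi(U),\omega_U)$ is injective. Its image contains every pair $(H,\omega)$ with $H\in\cH$ and $\omega$ admissible and interior to $P(H)$.

In particular, $\psi$ is a bijection from the balanced maps of $\cU$ to the maps of $\cH$ (the bipartite ones if $\delta=2$). Nodes correspond to vertices, and leaves to non-root faces.
\end{theorem}
Pairs are considered up to isomorphism. We describe the inverse $\phi$ in Section~\ref{sec:phi} and prove the theorem in Section~\ref{sec:proof}.

\subsection{Link with essentially irreducible $d$-angulations}
Take $\delta=\frac12$. Then $D$ is not an integer, so all objects are marked, and the condition defining $\cH$ is exactly essential irreducibility. This gives the bijection conjectured in~\cite{BFL}.

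\begin{corollary}\label{coro:conj}
For every $d\geq3$, the closure with $\delta=\frac12$ is a bijection from the balanced maps of $\cU$ to the rooted essentially irreducible toroidal $d$-angulations.
\end{corollary}

For example, let $d=3$ and let $U$ have a single node, with darts $g,h_0,g',\bar g,\bar g'$ in counterclockwise order, of weights $\frac12,\frac12,\frac12,1,1$, where $h_0$ is pending. Then $U$ is balanced, and $\psi(U)$ is the triangulation with one vertex.

The larger values of $\delta$ give unmarked families, whose unicellular maps obey only local rules and the balance condition. For $(d,\delta)=(4,2)$ all non-zero weights equal $2$, so the nodes have degree $3$, and the closure rule is $baaa\to a$. After choosing one of the two vertex-colourings, the balanced case of Theorem~\ref{theo:bij} is~\cite[Theorem~1]{BFL}. For $(d,\delta)=(3,1)$ the nodes have degree $4$ and the rule is $baa\to a$, as for the $4$-connected triangulations of~\cite{Fu,BL}.

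\subsection{Counting essentially $3$-connected toroidal maps by width}
Let $\cT'$ be the family of essentially $3$-connected toroidal maps rooted at a corner, counted with $\zb$ per face and $\zw$ per vertex. The \emph{width} of a primitive homology class $\alpha$ is half the length of a shortest closed walk of the angular map in this class. The smallest width is the \emph{face-width}. The maps in $\cT'$ of face-width at least $3$ are the rooted \emph{polyhedral} maps of the torus.

Let $V_k(\zb,\zw)$ count the maps of $\cT'$ with a marked pair $\{\alpha,-\alpha\}$ of primitive classes of width $k$. As in~\cite{BFL}, let $\rb=\zb(1+\rw)^2$ and $\rw=\zw(1+\rb)^2$ be the series of bicoloured binary trees. Put $\yb=\rb/(1+\rw)$ and $\yw=\rw/(1+\rb)$. Define rational functions $u_i^\bullet,u_i^\circ$ of $\rb,\rw$ by
\begin{equation}\label{eq:u}
u_0^\bullet=0,\qquad u_1^\bullet=\frac1{1+\yw},\qquad
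\yw\,(u_{i-1}^\circ+u_{i+1}^\circ)=1+2\yb+2\yw-\yb u_i^\bullet-\frac{1+\yb}{u_i^\bullet}\quad(i\geq1),
\end{equation}
together with the same equations with the colours exchanged. Let $\Theta=\zb\partial_{\zb}+\zw\partial_{\zw}$.

\begin{theorem}\label{theo:count}
For every $k\geq1$,
\[
V_k=-\Theta\sum_{j=1}^k\log\big(u^\bullet_{2\gcd(j,k)}\,u^\circ_{2\gcd(j,k)}\big).
\]
\end{theorem}

For instance $u_2^\circ=1-\yb\yw/(1+\yw)$, and
\[
V_1=4\zb\zw+3\zb^2\zw+3\zb\zw^2+28\zb^2\zw^2+\cdots.
\]
The first term records the four classes of width $1$ in the map with one vertex and two loops.

\begin{corollary}\label{coro:asympt}
For fixed $k\geq1$, the number of maps in $\cT'$ with $n$ edges and face-width at least $k$ is
\[
4^n\left(\frac1{24}-\frac{24k(k-1)+1}{144\sqrt{\pi n}}+O(n^{-3/2})\right).
\]
Thus there are $4^n\big(\frac1{24}-\frac{145}{144\sqrt{\pi n}}+O(n^{-3/2})\big)$ rooted polyhedral toroidal maps with $n$ edges. Moreover, uniformly in $k$ and $n$, the proportion of maps with $n$ edges in $\cT'$ that have face-width at most $k$ is $O(k^2/\sqrt n)$.
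\end{corollary}

These two statements are proved in Sections~\ref{sec:count} and~\ref{sec:asympt}.

\section{The inverse bijection $\phi$}\label{sec:phi}
In this section $H$ is a marked or unmarked map as in Section~\ref{sec:psi}, not yet assumed to be in $\cH$. If $H$ is unmarked, $h_0$ denotes any dart of the root-face.

\subsection{Weightings}
Inside each face of $H$, draw a smooth counterclockwise simple closed curve, called its \emph{circle}. Around the midpoint of each edge, draw a smooth clockwise circle that is tangent to the face circles on its two sides. Each dart $h$ then has a contact point $p_h$ on its right, where the two circles have the same direction.

The contact points cut the circles into the arcs of a strongly connected directed graph $\Gamma$, embedded in the torus. Two arcs leave $p_h$. The \emph{back arc} of $h$ follows the face circle to $p_{h^-}$. The \emph{cross arc} of $h$ follows the edge circle to $p_{\bar h}$. The back arc leaves to the left of the cross arc. Directed cycles of $\Gamma$ are smooth simple closed curves.

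The faces of $\Gamma$ are the interiors of the circles and one region around each vertex $v$ of $H$. The counterclockwise boundary of this region consists of the cross arcs of the darts starting at $v$, alternating with their back arcs taken in reverse. It has a cusp between any two consecutive arcs.

For a real function $\sigma$ on arcs, write $\sigma_b(h)$ and $\sigma_c(h)$ for its values on the back arc and the cross arc of $h$, and put
\begin{equation}\label{eq:w}
w(h)=\sigma_c(h)-\sigma_b(h)+\delta .
\end{equation}
We call $\sigma$ a \emph{weighting} if, for every face $f$, dart $h$ and vertex $v$,
\begin{equation}\label{eq:weighting}
\sum_{f(g)=f}\sigma_b(g)=D-\deg f,\qquad
\sigma_c(h)+\sigma_c(\bar h)=D-2-2\delta,\qquad
\sum_{g\text{ starts at }v}w(g)=D.
\end{equation}

Functions on arcs are extended additively to walks, a reversed arc being counted negatively. Let $\lambda$ equal $d-1$ on cross arcs and $-1$ on back arcs. Let $\theta$ be the clockwise rotation of the tangent along an arc, measured in full turns in the flat metric. Put $c_0=\lambda-D\theta$. We use the classical fact that the clockwise turning number $\rot$ of a simple closed curve on the flat torus is $1$, $-1$ or $0$, according as the curve is contractible clockwise, contractible counterclockwise, or non-contractible.

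\begin{lemma}\label{lem:class}
A function $\sigma$ is a weighting iff $c_0-\sigma$ sums to zero around every face of~$\Gamma$.
\end{lemma}
\begin{proof}
The sum of $c_0$ is $D-\deg f$ along the circle of a face $f$, and $2(d-1)-D=D-2-2\delta$ along an edge circle. Consider the region of a vertex of degree $k$. Along its boundary $\lambda=dk$. Each of the $2k$ cusps is a counterclockwise half-turn, so $\theta-k=-1$. Hence $c_0=dk-D(k-1)=D-\delta k$. These are the values that~\eqref{eq:weighting} prescribes for $\sigma$.
\end{proof}

The cohomology class of the cocycle $c_0-\sigma$ is called the \emph{class} of $\sigma$. For a set $R$ of darts, $\sigma_b(R)$ denotes the sum of $\sigma_b$ over $R$.

\begin{lemma}\label{lem:cycle}
Let $\sigma$ be a weighting of class $\omega$. For every cycle $C$ of $H$ or of $\Hinf$,
\[
|C|-D\,\rot(C)-\omega(C)=w_R(C)-\sigma_b(C).
\]
\end{lemma}
\begin{proof}
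Let $k$ be the number of darts that start on $C$ and lie on its right. Follow the right side of $C$ in $\Gamma$, along the boundaries of the regions of its vertices. This closed walk $\gamma$ uses the cross arcs of these $k$ darts. It also uses, in reverse, their back arcs and the back arcs of the darts of $C$. Hence
\[
\lambda(\gamma)=dk+|C|,\qquad \sigma(\gamma)=w_R(C)-\delta k-\sigma_b(C).
\]
The walk has $2k$ cusps, each a counterclockwise half-turn. Rounding them gives a simple closed curve isotopic to $C$, so $\theta(\gamma)=\rot(C)+k$. It remains to substitute these values into $\sigma(\gamma)=\lambda(\gamma)-D\theta(\gamma)-\omega(C)$.
\end{proof}

\subsection{Description of $\phi$}
A \emph{null path} is a directed path of $\Gamma$ on whose arcs $\sigma$ vanishes. A weighting is \emph{canonical} if it is non-negative and there is a null path from every $p_h$ to $p_{h_0}$. In the unmarked case a non-negative weighting vanishes on the circle of the root-face, so the choice of $h_0$ does not matter.

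Given a class $\omega$, choose a cocycle $\hat\omega$ on $\Gamma$ that represents it, and call $c=c_0-\hat\omega$ the \emph{cost}. The cost of a closed walk depends only on $\omega$.

\begin{lemma}\label{lem:canonical}
There is at most one canonical weighting of class $\omega$. If every directed cycle of $\Gamma$ has a cost that is a non-negative multiple of $\delta$, then there is one, and its values are in $\delta\ZZ$.
\end{lemma}
\begin{proof}
Two weightings of the same class satisfy $\sigma'(p\to q)=\sigma(p\to q)+\pi(q)-\pi(p)$ for some function $\pi$. Suppose that both are canonical. Summing along a $\sigma$-null path from $p$ to $p_{h_0}$ gives $\pi(p)\leq\pi(p_{h_0})$, and summing along a $\sigma'$-null path gives the reverse inequality. So $\pi$ is constant.

For existence, let $\pi(p)$ be the least cost of a directed path from $p$ to $p_{h_0}$, and put $\sigma(p\to q)=c(p\to q)+\pi(q)-\pi(p)$. This is a canonical weighting of class $\omega$. Two directed walks from $p$ to $p_{h_0}$ have congruent costs modulo $\delta$, since they can be closed by the same return path. Hence $\sigma$ has values in $\delta\ZZ$.
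\end{proof}

Let now $H\in\cH$, and let $\omega$ be admissible and interior to $P(H)$. We will see that the canonical weighting of class $\omega$ exists. We define $\phi(H,\omega)$ by giving the darts the weights~\eqref{eq:w} and detaching every dart of weight $0$ from its origin, so that it starts at a new leaf. If $H$ is marked, we keep the mark $h_0$.

\section{Proof of Theorem~\ref{theo:bij}}\label{sec:proof}

\subsection{The weighting of a closure}
Let $U\in\cU$ and $H=\psi(U)$. The darts of $H$ are those of $U$. Put $\sigma_b(h)=\delta$ if $h$ is special and $\sigma_b(h)=0$ otherwise, and define $\sigma_c$ by~\eqref{eq:w}. Then $\sigma\geq0$. Moreover $\sigma_c$ vanishes on the darts starting at leaves, while $\sigma_c(h_0)=w(h_0)>0$ in the marked case.

Each non-root face $f$ contains exactly one special dart $s$, which comes from the leaf that closed it. The root-face contains no special dart in the unmarked case, and only $h_0$ in the marked case. With the rules on the weights of $U$, this shows that $\sigma$ is a weighting.

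Call $f(\bar s)$ the \emph{parent} of $f$. It is the root-face or it is closed after $f$, so the parents define a tree on the faces. From any dart of $f$, back arcs of value $0$ lead to $p_s$, and the cross arc of $s$, also of value $0$, leads to the parent. In the root-face, back arcs of value $0$ lead to $p_{h_0}$. So $\sigma$ is canonical.

Let $\omega$ be the class of $\sigma$. The cycles of $U$ are non-contractible and generate the homology. By Lemma~\ref{lem:cycle} and~\eqref{eq:omegaU}, $\omega$ is therefore the unique extension of $\omega_U$. The same lemma shows that $\omega$ is admissible. By Lemma~\ref{lem:canonical} the pair $(H,\omega)$ determines $\sigma$, and $U$ is recovered by detaching the darts of weight $0$. This proves injectivity.

\begin{lemma}\label{lem:necess}
We have $\omega\in P(H)$ and $H\in\cH$.
\end{lemma}
\begin{proof}
Let $C$ be a non-contractible cycle of $H$, or a clockwise cycle of $\Hinf$ with an edge in its interior. Call \emph{exit} a dart that starts on $C$ and lies on its right. Since $C$ is not the contour of a face on its right, iterating $h\mapsto h^+$ from a dart of $C$ follows $C$ and then reaches an exit. For an exit $g$, let $R(g)$ consist of $g$ and of the darts of $C$ that lead to $g$ in this way. These sets are disjoint and cover $C$. Each lies on a single face, so it contains at most one special dart. Hence
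\begin{equation}\label{eq:exits}
w_R(C)-\sigma_b(C)=\sum_{g\text{ exit}}\Big(\sigma_c(g)+\delta-\sigma_b(R(g))\Big)\geq0 .
\end{equation}
By Lemma~\ref{lem:cycle}, we get $|C|\geq\omega(C)$ in the first case and $|C|\geq D$ in the second.

It remains to exclude a cycle $C$ of $\Hinf$ of length $D$ with a lifted root-edge in its interior. There are finitely many cycles of length $D$ up to translation, so we may choose $C$ such that its set $S$ of interior faces is as large as possible. Say that a face \emph{touches} $C$ if it has a vertex on $C$. A face of $S$ that touches $C$ contains an exit, and every term in~\eqref{eq:exits} is zero. So such a face has a special dart, which is either a dart of $C$ or an exit with $\sigma_c=0$. In both cases this dart starts on $C$.

Let $f_0\in S$ be a lifted root-face having one of its root-edges inside $C$. Either $f_0$ has no special dart, or its special dart is on that edge and has $\sigma_c>0$. So $f_0$ does not touch $C$. Next, suppose that $f\in S$ does not touch $C$. Any child of $f$ is then in $S$. Its special dart starts at a vertex of $f$, hence not on $C$, so the child does not touch $C$ either.

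The set $\Delta$ formed by $f_0$ and its descendants is thus contained in $S$, and none of its faces touches $C$. It contains one lift of each face of $H$. So there is an edge $e$ with one side in $\Delta$ and the other in $\Delta+t$, for some translation $t\neq0$. This edge is interior to both $C$ and $C+t$.

By Claim~\ref{claim:enclose} and the first part of the proof, $|\partial(S\cap(S+t))|\geq D$. Then~\eqref{eq:sub} gives $|\partial(S\cup(S+t))|\leq D$. By Claim~\ref{claim:enclose} again, the latter boundary contains a cycle enclosing $e$, which must have length $D$. This cycle encloses all of $S\cup(S+t)$, because that set is connected through its interior edges. This contradicts the choice of $C$.
\end{proof}

\subsection{Costs of cycles}
From now on $H\in\cH$, and $\omega$ is admissible and interior to $P(H)$.

\begin{lemma}\label{lem:cost}
The cost of every directed cycle $Z$ of $\Gamma$ is a non-negative multiple of $\delta$. Suppose moreover that $Z$ has cost $0$, uses a cross arc, and meets no circle of a face of degree $D$. Then $Z$ is contractible and clockwise, and the closed disk bounded by a lift of $Z$ does not contain both contact points of a lifted root-edge.
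\end{lemma}
\begin{proof}
If $Z$ has no cross arc, it is a face circle, of cost $0$ or $\delta$. Otherwise its cross arcs cut it into \emph{passages} through faces. A passage through $f$ enters at some $p_g$, uses $i$ back arcs with $0\leq i<\deg f$, and leaves by the cross arc of some dart $h$. Replace it by the $\deg f-1-i$ darts that follow $g$ and precede $h$ on the contour of $f$. These paths join up into a closed walk $C$ of $H$, homotopic to $Z$. If $m$ is the number of passages through a face of degree $D$, then $\lambda(Z)=|C|-\delta m$. Hence
\begin{equation}\label{eq:cost}
c(Z)=|C|-\omega(C)-D\,\rot(Z)-\delta m\ \in\ \delta\ZZ .
\end{equation}

If $m\geq2$, close each of the $m$ excursions of $Z$ outside the root circle by back arcs of this circle. We get $m$ directed cycles with one passage each through the root-face. Their sum differs from $Z$ by a multiple of the root circle, which has cost $0$. So we may assume that $m\leq1$.

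If $Z$ is non-contractible, then $\omega(C)<|C|$. If $Z$ is contractible and counterclockwise, then $\omega(C)=0$ and $\rot(Z)=-1$. In both cases $c(Z)>-\delta m$. So $c(Z)\geq0$, with strict inequality when $m=0$.

Finally let $Z$ be contractible and clockwise, and lift it to the plane. Let $S$ be the set of faces whose circle meets the closed disk bounded by $Z$. The walk $C$ is obtained by pushing each passage to its left, across the centre of the face. Each such move adds $1$ to the clockwise winding number around that centre. So the clockwise winding number of $C$ is positive at the centres of the faces of $S$, and zero at the other centres. It follows that $C$ uses every edge of $\partial S$.

The set $S$ contains both sides of every edge crossed by $Z$. By Claim~\ref{claim:enclose} and the definition of $\cH$, we have $|C|\geq D$, and $|C|>D$ if $S$ contains both sides of a lifted root-edge. When $m=1$, the cycle $Z$ crosses such an edge, so $c(Z)>-\delta$ and hence $c(Z)\geq0$. When $m=0$, we have $c(Z)=|C|-D\geq0$, and the inequality is strict if the disk contains both contact points of a lifted root-edge.
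\end{proof}

\subsection{Proof that $\phi$ is the inverse of $\psi$}
By Lemmas~\ref{lem:canonical} and~\ref{lem:cost}, there is a canonical weighting $\sigma$ of class $\omega$, with values in $\delta\ZZ$. By~\eqref{eq:weighting}, each face of degree $d$ has exactly one dart with $\sigma_b=\delta$, which we call \emph{special}. All other darts have $\sigma_b=0$, hence $w\geq\delta$.

A special dart $s$ has $w(s)=\sigma_c(s)$. We call it \emph{loose} if this is $0$, and we then call $f(\bar s)$ the parent of $f(s)$. Every special dart $s\neq h_0$ is loose, since a null path from $p_s$ to $p_{h_0}$ must begin with the cross arc.

\begin{lemma}
The parent relation has no cycle.
\end{lemma}
\begin{proof}
Suppose that it has one. In each face of this cycle, follow back arcs from the point of entry to the loose dart, and then take its cross arc. We obtain a directed cycle $Z$ on which $\sigma$ vanishes, so its cost is $0$. It visits only faces of degree $d$. By Lemma~\ref{lem:cost} it is contractible and clockwise.

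An arc can leave $Z$ to the left only if it is a back arc at a point where $Z$ takes the cross arc. It is then the back arc of a special dart, of value $\delta$. So null paths starting on $Z$ stay in the closed disk bounded by $Z$, and this disk contains $p_{h_0}$. A cross arc never leaves $Z$ to the left, so the disk also contains the end of the cross arc of $h_0$. This contradicts Lemma~\ref{lem:cost}.
\end{proof}

Every non-root face has a parent, so the root-face has none, and the edges of the loose darts are dual to a spanning tree. In the marked case, the special dart of the root-face is not loose. It is therefore $h_0$, and $w(h_0)>0$.

It follows that $U=\phi(H,\omega)$ is a toroidal unicellular map, whose special darts in the sense of Section~\ref{sec:psi} are those of $\sigma$. By~\eqref{eq:w} and~\eqref{eq:weighting}, the weights at each node sum to $D$, and
\[
w(h)+w(\bar h)=D-2-\sigma_b(h)-\sigma_b(\bar h).
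\]
So $U$ is weighted.

Reattach the loose darts, treating each face after all its children. When a face is treated, its loose dart is followed by $d-1$ darts of edges that are plain or already reattached, so the operation is a local closure. Hence $\psi(U)=H$, with the same root-face, and $U\in\cU$. The weighting associated with $U$ is $\sigma$, so $\omega_U=\omega$. The last statement of the theorem is the case $\omega=0$. This completes the proof of Theorem~\ref{theo:bij}.

\section{Proof of Theorem~\ref{theo:count}}\label{sec:count}
We first count all bicoloured quadrangulations, with weights $\tb,\tw$ on black and white vertices, and impose irreducibility at the end. A \emph{root} is a white corner of a quadrangular face. On the torus, roots correspond to edges. We put $\Theta_t=\tb\partial_{\tb}+\tw\partial_{\tw}$.

\subsection{Digons and rings}
A \emph{digon} of length $n$ is a planar quadrangulation whose boundary consists of two geodesics of length $n$ with common ends, called its bottom and its top. A \emph{ring} of length $2k$ is a planar quadrangulation with two boundary faces of degree $2k$, also called bottom and top, that are not separated by any shorter closed walk. The bottom and the top may touch, or even coincide. In both cases only the vertices not on the top receive a weight. By Euler's formula their number is the number of inner faces, so adding a root amounts to applying $2\Theta_t$.

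We use the following known facts. The series $B_i,W_i$ of black and white slices of depth at most $i$ satisfy~\cite[Sect.~2 and~3]{FG}
\begin{equation}\label{eq:BW}
B_0=0,\qquad B_i=\tb+B_i(W_{i-1}+B_i+W_{i+1}),\qquad B_1=B-BW^2/\tw,
\end{equation}
and the same equations with the colours exchanged. Here $B,W$ are their limits as $i\to\infty$, so that $B=\tb+B(B+2W)$ and $W=\tw+W(W+2B)$.

Cutting along leftmost geodesics decomposes a digon of length $n$ into slices of depths at most $n,n-1,\dots,1$. In the same way, it decomposes a ring of length $2k$ into a cyclic sequence of $2k$ arbitrary slices; see~\cite{BG12} and~\cite[Sect.~7 and~9.3]{BG}. These decompositions ignore the colours. They give one slice per bottom edge, so the colours of the slices alternate. Let $G_n^\bullet,G_n^\circ$ count the digons of length $n$ that start at a black or a white vertex, and let $A$ count the rings of length $2k$ with a marked white vertex on the bottom. Then $G_0^\bullet=G_0^\circ=1$ and
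\begin{equation}\label{eq:GA}
G_n^\bullet=\frac{B_n}{\tb}\,G_{n-1}^\circ,\qquad
G_n^\circ=\frac{W_n}{\tw}\,G_{n-1}^\bullet,\qquad
A=\Big(\frac{BW}{\tb\tw}\Big)^k .
\end{equation}

A \emph{belt} of a ring is a cycle of length $2k$ that separates the bottom from the top. We identify it with the set of faces below it. By~\eqref{eq:sub}, the union and the intersection of two belts are belts. Also by~\eqref{eq:sub}, stacking two rings gives a ring: a separating cycle is at least as long as its union and its intersection with the common boundary, taken together, minus $2k$, and each of these has length at least $2k$.

A \emph{pyramid} is a rooted ring in which the bottom is the only belt below the root. Cutting a rooted ring along the highest belt below the root splits it uniquely into a ring and a pyramid. So the pyramids with a marked white bottom vertex are counted by
\[
\frac{2\Theta_tA}{A}=2\Theta_t\log A .
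\]
The same argument, with geodesics in place of belts, shows that the digons that are pyramids are counted by $2\Theta_t\log G_n^\bullet$ and $2\Theta_t\log G_n^\circ$.

\subsection{From pyramids to toroidal quadrangulations}
\begin{proposition}\label{prop:torus}
The rooted toroidal bicoloured quadrangulations with a marked primitive class $\alpha$ whose shortest closed walks have length $2k$ are counted by
\[
2\Theta_t\sum_{j=1}^k\log\frac{BW}{B_{2\gcd(j,k)}W_{2\gcd(j,k)}} .
\]
\end{proposition}
\begin{proof}
Lift such a quadrangulation to the cylinder $\RR^2/\ZZ\alpha$, with ``above'' meaning to the left of $\alpha$. Let $\tau$ be the generator of the deck group that moves upward. Belts are now the cycles of length $2k$ that wind once around the cylinder, and they are again closed under union and intersection.

Fix a lift $f$ of the face containing the root. Let $C$ be the highest belt that lies below $\tau^if$ for all $i\geq0$. Then $\tau C$ is the highest belt below $\tau^if$ for all $i\geq1$. So $\tau C$ is weakly above $C$, and since $\tau C\neq C$, the face $f$ lies between them. The ring between $C$ and $\tau C$ is a fundamental domain, and it is a pyramid by the choice of $C$. We thus obtain a pyramid together with a \emph{gluing}, which is one of the $k$ colour-preserving identifications of its top with its bottom.

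Conversely, given a pyramid and a gluing, stack copies of the pyramid indexed by $\ZZ$. Call the pair \emph{degenerate} if some point lies on the boundaries of infinitely many copies. If the pair is not degenerate, the stack is a cylinder and its quotient is a toroidal quadrangulation. By~\eqref{eq:sub}, the shortest closed walks in the class of the bottom have length $2k$. Suppose that a belt lies below the roots of all copies $i\geq0$. Taking its intersection with the top of copy $i$, and then the union with the bottom of copy $i$, gives a belt of this pyramid that is below its root. So no face of copy $i$ is below our belt. Hence the bottom of copy $0$ is the belt $C$ above, and the two constructions are inverse to each other.

There are as many gluings as white bottom vertices, so the pairs are counted by $2\Theta_t\log A$. It remains to subtract the degenerate ones.

In a degenerate pair the bottom and the top meet, so the pyramid is a cyclic chain of digons. Cut it at all the common vertices. Only one piece has inner faces, since otherwise there would be a higher belt below the root. So the common part $I$ of the bottom and the top is the complement of one open arc. Identify both boundaries with $\RR/2k\ZZ$, compatibly along $I$. The gluing is then a rotation by $2j$, with $1\leq j\leq k$.

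Put $e=\gcd(j,k)$, and let $J\subset\RR/2e\ZZ$ be the set of orbits of this rotation that are contained in $I$. The pair is degenerate iff $J\neq\emptyset$. The complement of $J$ is the image of an open arc, so $J$ is either empty or a path. Therefore
\[
\mathbf{1}_{J\neq\emptyset}=\#\{\text{vertices of }J\}-\#\{\text{edges of }J\}.
\]
Fix $j$. A pyramid with a marked vertex of $J$ is a chain of $k/e$ digons of length $2e$. One of them is a pyramid and the others are reduced to paths. Likewise, a pyramid with a marked edge of $J$ amounts to a single digon of length $2e-1$ that is a pyramid. In both cases the digon may start with either colour. By~\eqref{eq:GA}, the degenerate pairs with this value of $j$ are counted by
\[
2\Theta_t\log\frac{G_{2e}^\bullet G_{2e}^\circ}{G_{2e-1}^\bullet G_{2e-1}^\circ}=2\Theta_t\log\frac{B_{2e}W_{2e}}{\tb\tw}.
\]
Subtracting these $k$ terms from $2\Theta_t\log A$ gives the result.
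\end{proof}

\subsection{Passing to essentially irreducible quadrangulations}
Let $F(\tb,\tw)$ count the unrooted objects of Proposition~\ref{prop:torus}, each divided by its number of automorphisms. Then $F$ is the sum of logarithms displayed there. Let $F^{\mathrm{irr}}(\zb,\zw)$ be the analogous series for essentially irreducible quadrangulations. Rooting applies $2\Theta$, and identifying $\alpha$ with $-\alpha$ divides by $2$, so $V_k=\Theta F^{\mathrm{irr}}$.

Every toroidal bicoloured quadrangulation arises in a unique way from an essentially irreducible one, by filling each face with a simple quadrangulation and then replacing each edge with a digon of length $1$~\cite[Sect.~3.2]{CFGMN}. Opposite corners of a filled face remain at distance $2$, so these operations preserve the length of a shortest closed walk in every class.

Let $E=B_1/\tb=W_1/\tw$ count the digons of length $1$. Let $K$ count, by inner vertices, the quadrangulations whose boundary is a $4$-cycle. The fillings of one face are then counted by $K/E^4$. A toroidal quadrangulation has as many faces as vertices, and twice as many edges. Hence $F(\tb,\tw)=F^{\mathrm{irr}}(\zb,\zw)$, under the invertible change of variables
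\[
\zb=\tb K/E^2,\qquad \zw=\tw K/E^2 .
\]
Distinguishing whether the two middle vertices of a digon coincide gives $G_2^\circ=E^2+\tb K$. By~\eqref{eq:GA}, this means that $\zb=W_2/W_1-1$. Similarly $\zw=B_2/B_1-1$.

Put $q=1-2B-2W$, and for the moment define $\yb=B/q$ and $\yw=W/q$. Then $1/q=1+2\yb+2\yw$ and $\tb=qB(1+\yb)$. So~\eqref{eq:BW} says exactly that $u_i^\bullet=B_i/B$ and $u_i^\circ=W_i/W$ satisfy~\eqref{eq:u}. The case $i=1$ gives $u_2^\circ=1-\yb\yw/(1+\yw)$, and hence
\[
\zb=\frac{u_2^\circ}{u_1^\circ}-1=\frac{\yb(1-\yb\yw)}{1+\yw},
\]
with a symmetric formula for $\zw$. It follows that $\yb(1+\yw)/(1-\yb\yw)$ and $\yw(1+\yb)/(1-\yb\yw)$ satisfy the system defining $\rb,\rw$, and so are equal to them. Thus $\yb=\rb/(1+\rw)$ and $\yw=\rw/(1+\rb)$, as in the statement. This proves Theorem~\ref{theo:count}.

\section{Proof of Corollary~\ref{coro:asympt}}\label{sec:asympt}
Set $\zb=\zw=z$ and $\epsilon=\sqrt{1-4z}$, so that $\yb=\yw=y=(1-\epsilon)/2$. We work in the disk $|z|<1/2$ slit along $[1/4,1/2)$, and use the transfer theorems of~\cite[Ch.~VI]{FS}. The series of $\cT'$ by edges, given in~\cite[Sect.~3.3]{BFL}, becomes
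\begin{equation}\label{eq:T}
\frac{(1-\epsilon)^2(1+\epsilon)}{4\epsilon^2(2-\epsilon)(3-\epsilon)}=\frac1{24\epsilon^2}-\frac1{144\epsilon}+\mathrm{const}+O(\epsilon).
\end{equation}

By~\cite{BDG}, both $u_i^\bullet$ and $u_i^\circ$ specialize to
\[
u_i=\frac{(1-x^i)(1-x^{i+3})}{(1-x^{i+1})(1-x^{i+2})},\qquad\text{where } x+\frac1x=\frac1y .
\]
In our domain $|x|<1$, and $|x|$ approaches $1$ only as $z\to1/4$. Away from this point, $\partial_\epsilon\log u_i$ is therefore bounded uniformly in $i$. Near it, write $x=e^{-\eta}$, so that $1-\epsilon=1/\cosh\eta$ and $|\arg\eta|\leq\pi/3$. With $g(\zeta)=\zeta/(e^\zeta-1)$, we have
\[
\eta\,\partial_\eta\log u_i=g(i\eta)-g((i+1)\eta)-g((i+2)\eta)+g((i+3)\eta).
\]
The function $g''$ is bounded in the sector, and $g''(0)=1/6$. So the right-hand side is $O(\eta^2)$ uniformly in $i$, and is equivalent to $\eta^2/3$ for fixed $i$. Since $\partial_\eta\epsilon\sim\eta$, the derivative $\partial_\epsilon\log u_i$ is uniformly bounded in the whole domain. It is a rational function of $\epsilon$, with value $1/3$ at $\epsilon=0$.

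As $\Theta=-(2z/\epsilon)\partial_\epsilon$, Theorem~\ref{theo:count} gives $V_j=O(j/|\epsilon|)$ uniformly in $j$. For fixed $j$ it gives $V_j=j/(3\epsilon)+\mathrm{const}+O(\epsilon)$. Hence
\begin{equation}\label{eq:Vj}
[z^n]V_j=O\Big(\frac{j\,4^n}{\sqrt n}\Big)\ \text{ uniformly},\qquad
[z^n]V_j=4^n\Big(\frac{j}{3\sqrt{\pi n}}+O(n^{-3/2})\Big)\ \text{ for fixed $j$}.
\end{equation}
Summing the first estimate over $j\leq k$ and comparing with~\eqref{eq:T} proves the last statement of the corollary.

Now fix $k$, and let $\nu(M)$ be the number of pairs $\{\alpha,-\alpha\}$ of primitive classes of width less than $k$. Then
\[
\mathbf{1}_{\text{face-width}\,\geq k}=1-\nu+\max(\nu-1,0).
\]
By~\eqref{eq:T} and~\eqref{eq:Vj}, the terms $1-\nu$ sum to the announced expression. It remains to show that the last term contributes $O(4^nn^{-3/2})$.

This term is at most the number of pairs of closed walks of the angular map that have length less than $2k$ and lie in independent classes. The union of two such walks is a toroidal map with fewer than $4k$ edges. So there are finitely many possibilities for the union, with its two walks marked. Each of its faces is filled by a planar quadrangular dissection of a polygon of bounded degree $2m$, which is irreducible by Claim~\ref{claim:enclose}.

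By~\cite[Sect.~2.1]{BG}, these dissections are among those counted by a series in $z$ whose derivative is $\binom{2m}{m-2}(1+y)^{m-2}$. The coefficients of this series are $O(4^nn^{-5/2})$, and the same bound holds for a product of finitely many such series. Choosing the root contributes a factor $2n$, which gives the required estimate.

\end{document}
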